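\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{The mixing of Axiom A flows is unstable below $C^2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Field, Melbourne and T\"or\"ok proved that a $C^2$-open and $C^\infty$-dense set of Axiom A flows mixes rapidly. We show that $C^2$ cannot be replaced by $C^r$ for any $r<2$, on any closed manifold of dimension at least three, even if only topological mixing is required. In particular, mixing does not hold on an open and dense set of $C^1$ Axiom A flows. For a horseshoe of a three dimensional flow we compute the critical smoothness from the multipliers of the periodic orbits. Below this value an arbitrarily small time change makes all periods commensurable, while above it rapid mixing is stable for a dense set of flows. We also prove that $C^1$-stably mixing horseshoes exist precisely in dimension four and higher.
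\end{abstract}

\section*{Introduction}

A basic set of an Axiom A flow survives $C^1$ perturbations of the vector field, but only up to a reparametrization of time. Mixing is sensitive to such reparametrizations: by a theorem of Bowen (\cite{B1}) a nontrivial basic set is either mixing or a suspension with constant roof function. It is therefore a classical problem to decide in which topologies mixing holds on an open and dense set of Axiom A flows.

In \cite{B3} Bowen showed that mixing is residual in the $C^r$ topology for every $r\ge1$. Although it may be arbitrarily slow (\cite{Po}), Dolgopyat proved in \cite{D} that it is faster than any polynomial as soon as two periods have a Diophantine ratio. Neither result gives an open set. Openness was obtained by Field, Melbourne and T\"or\"ok. In \cite{FMT1} they treated suspensions and compact group extensions over a fixed basic set, in every smoothness class except $C^1$, which they replaced by the Lipschitz class. In \cite{FMT2} they introduced periodic orbits with \emph{good asymptotics} and proved that, for $2\le k\le\infty$, all nontrivial basic sets are rapid mixing on a $C^2$-open and $C^k$-dense set of $C^k$ Axiom A flows. For attractors they obtained a $C^1$-open set. For general basic sets the topologies weaker than $C^2$, and the $C^1$ topology in particular, have to our knowledge remained open. The closest negative result that we know is \cite[Theorem C]{AAB}, which produces non-mixing homoclinic classes for a locally $C^1$-dense set of non-hyperbolic flows on a four dimensional manifold.

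In the present paper we show that the answer is negative for every $1\le r<2$ (Theorem~\ref{axiomA}). The counterexamples are suspensions of Smale's horseshoe, together with all their smooth perturbations. In dimension three we find the critical smoothness for every horseshoe (Theorem~\ref{threshold}). It is always larger than $1$, and it equals $2$ if the flow preserves a volume. In higher dimensions there is a second mechanism, which makes some horseshoes $C^1$-stably mixing (Theorem~\ref{dimension}). This dependence on the dimension is analogous to that of $C^1$-stable intersections of Cantor sets, see \cite{Mo} and \cite{As}.

Our method for destroying mixing is related to Plante's use of closed one-forms for jointly integrable Anosov flows (\cite{Pl}). Here the relevant one-form is not closed, but the gaps of the horseshoe allow us to approximate it by exact ones. For the stability results we use two known tools. One is the good asymptotics criterion of \cite{FMT2}, which we verify with fewer than two derivatives. The other is the blender construction of Bonatti and D\'\i az (\cite{BD}).

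Two limitations should be mentioned. For non-integer $r$ our negative results concern smooth flows with the $C^r$ topology. Smooth functions are not dense in the full H\"older space, so there is no conflict with \cite{FMT1}, where that space is used. For $r=1$ this distinction disappears. Secondly, if the critical smoothness of a horseshoe is smaller than $2$, we do not decide what happens at the critical value itself.

Section~\ref{s:setup} collects the known facts that we use, and section~\ref{s:results} contains the statements. Section~\ref{s:core} is the main part of the paper, where both sides of the three dimensional threshold are proved. Section~\ref{s:extension} treats arbitrary dimensions and gives two further consequences. A regularity lemma is proved in the Appendix.

\section{Setup and notations}\label{s:setup}

Throughout, $M$ is a closed manifold of dimension $d+1\ge3$, and smooth means $C^\infty$. For $0<\alpha<1$ the class $C^{1+\alpha}$ consists of maps with $\alpha$-H\"older derivative. The letter $C$ denotes positive constants that may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. For invariant manifolds, shadowing and structural stability we refer to \cite{KH}.

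Let $X$ be a $C^1$ vector field with flow $\Phi^t$. By a \emph{basic set} we mean a compact, transitive, locally maximal hyperbolic set $\Lambda$ that is neither an equilibrium nor a single periodic orbit. It has a continuation $\Lambda_Y$ for every $Y$ that is $C^1$-close to $X$. A \emph{horseshoe} is a basic set of topological dimension one.

Horseshoes are suspensions (\cite{B2}). More precisely, there is a smooth hypersurface $\Sigma$ transversal to $X$ such that $K=\Lambda\cap\Sigma$ is compact, totally disconnected, and meets every orbit of $\Lambda$. We identify $\Sigma$, which need not be connected, with an open subset of $\R^d$. The return map $f$ and the return time $\tau$ are defined near $K$ and are as smooth as $X$. The set $K$ is a locally maximal hyperbolic set for $f$, with splitting $E^s\oplus E^u$, and $f|_K$ is conjugate to a transitive subshift of finite type. We write $\tau_k$ for the $k$-th Birkhoff sum of $\tau$. The same $\Sigma$ serves for nearby vector fields. If these converge in $C^{1+\alpha}$, then their return maps and return times converge in $C^1$ and stay bounded in $C^{1+\alpha}$.

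In this setting Bowen's alternative reads as follows.

\begin{thm}[\cite{B1}]\label{alternative}
The horseshoe $\Lambda$ fails to be topologically mixing if and only if there exist $a>0$ and a continuous $\theta:K\to\R/a\Z$ such that
\begin{equation}\label{eigen}
\tau=\theta\circ f-\theta \pmod a\quad\text{on }K.
\end{equation}
In that case all periods of the flow on $\Lambda$ belong to $a\Z$.
\end{thm}

A \emph{time change} of $X$ is a vector field $X/\Theta$, where $\Theta$ is a positive function. Suppose that $X$ is smooth. Fix a small neighbourhood $V$ of $K$ in $\Sigma$, a small $t_0>0$, and a smooth $\chi\ge0$ supported in $(0,t_0)$ with integral $1$. For a smooth function $h$ with compact support in $V$ put
\begin{equation}\label{timechange}
\Theta(\Phi^tx)=1+\chi(t)h(x)\quad\text{for }x\in V,\ 0<t<t_0,
\end{equation}
and $\Theta=1$ elsewhere. If $h$ is small or nonnegative, then $X/\Theta$ is a smooth time change with return map $f$ and return time $\tau+h$. It tends to $X$ in $C^r$ when $h\to0$ in $C^r$.

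We say that $\Lambda$ is \emph{rapid mixing} if the following holds for every equilibrium state $\nu$ of a H\"older potential. For all $n\ge1$ and $\eta>0$ there exist $m$ and $C$ such that
\[
\Bigl|\int v\cdot w\circ\Phi^t\,d\nu-\int v\,d\nu\int w\,d\nu\Bigr|\le C\|v\|_{m,\eta}\|w\|_{m,\eta}\,t^{-n},\qquad t>0.
\]
Here $\|v\|_{m,\eta}$ is the sum of the $\eta$-H\"older norms of $v$ and of its first $m$ derivatives along the flow. We need the following special case of the good asymptotics criterion, see also \cite[Section 5.2]{Me}. It is a statement about symbolic suspensions with H\"older roof function, so it applies to $C^{1+\alpha}$ flows.

\begin{thm}[\cite{FMT2}]\label{good}
Consider a periodic orbit in $\Lambda$ of period $\ell_0$ and an orbit in $\Lambda$ homoclinic to it. Let $\ell_N$ be the period of the closed orbit that follows the homoclinic excursion once and makes $N$ turns along the periodic orbit. Suppose that for some $\ell_*\in\R$ and $0<\vartheta<1$ we have
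\[
|\ell_N-N\ell_0-\ell_*|\asymp\vartheta^N
\]
for all large $N$. Then $\Lambda$ is rapid mixing.
\end{thm}

Note that the hypothesis is not affected if $N$ is shifted by a constant.

\section{Statement of results}\label{s:results}

\begin{defi}
A basic set $\Lambda$ of $X$ is \emph{$C^r$-stably mixing} if $\Lambda_Y$ is topologically mixing for every $Y$ in a $C^r$-neighbourhood of $X$. It is \emph{$C^r$-stably rapid mixing} if all these sets are rapid mixing.
\end{defi}

Our first result shows that the topology in \cite{FMT2} is optimal.

\begin{thm}\label{axiomA}
Let $\dim M\ge3$ and $1\le r<2$. There is a nonempty $C^1$-open set $\mathcal U$ of Axiom A vector fields on $M$, each having a horseshoe in its spectral decomposition, with the following property. Every smooth $X\in\mathcal U$ is a $C^r$-limit of smooth time changes of $X$ for which this horseshoe is not topologically mixing.

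In particular, the vector fields with a non-mixing basic set are $C^1$-dense in $\mathcal U$.
\end{thm}

Together with \cite{FMT2} this gives a complete answer for $r\ge1$. The flows all of whose basic sets are $C^r$-stably mixing are dense among the smooth Axiom A flows on $M$ if and only if $r\ge2$.

Now let $\dim M=3$. A periodic orbit in $\Lambda$ has two multipliers, $|\mu|<1<|\lambda|$. Put $\chi^s=-\log|\mu|$ and $\chi^u=\log|\lambda|$, and define
\begin{equation}\label{beta}
\beta(\Lambda)=\inf\,\min\Bigl\{\frac{\chi^s}{\chi^u},\frac{\chi^u}{\chi^s}\Bigr\},
\end{equation}
where the infimum runs over all periodic orbits in $\Lambda$. By uniform hyperbolicity $0<\beta(\Lambda)\le1$. This number is invariant under time changes, and it equals $1$ for volume preserving flows.

\begin{thm}\label{threshold}
Let $\Lambda$ be a horseshoe of a smooth vector field $X$ on a three dimensional manifold.
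\begin{enumerate}
\item[(a)] If $1\le r<1+\beta(\Lambda)$, then $X$ is a $C^r$-limit of smooth time changes of $X$ for which $\Lambda$ is not topologically mixing.
\item[(b)] If $1+\beta(\Lambda)<r<2$, then $X$ is a $C^\infty$-limit of smooth time changes of $X$ for which $\Lambda$ is $C^r$-stably rapid mixing.
\end{enumerate}
\end{thm}

\begin{thm}\label{dimension}
The manifold $M$ carries a vector field with a $C^1$-stably mixing horseshoe if and only if $\dim M\ge4$.
\end{thm}

\section{The critical smoothness}\label{s:core}

\subsection{Outline of our strategy}

To destroy mixing we have to solve \eqref{eigen} after a small change of $\tau$. The formally differentiated equation always has a solution. Indeed, for $x\in K$ define a linear functional $\omega(x)$ on $\R^d$ by
\begin{equation}\label{omega}
\omega(x)v=
\begin{cases}
-\sum_{j\ge0}d\tau(f^jx)\,D_xf^jv,& v\in E^s_x,\\[2pt]
\phantom{-}\sum_{j<0}d\tau(f^jx)\,D_xf^jv,& v\in E^u_x.
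\end{cases}
\end{equation}
Both series converge uniformly, and shifting the index gives
\begin{equation}\label{infinitesimal}
d\tau(x)=\omega(fx)\,D_xf-\omega(x),\qquad x\in K.
\end{equation}
In general $\omega$ is not the derivative of a function. However, $K$ splits into pieces that are separated by gaps of size $\delta$ and have diameter not much larger than $\delta$. On each piece we replace $\omega$ by a constant, which is the derivative of an affine function $g$. If $\omega$ is $\gamma$-H\"older, then $\tau-g\circ f+g$ oscillates by about $\delta^{1+\gamma}$ on each piece. This oscillation can be removed by a perturbation of $C^r$-size about $\delta^{1+\gamma-r}$. In dimension three every $\gamma<\beta(\Lambda)$ will be available.

Above the threshold there is a periodic orbit with, say, $|\mu||\lambda|^{r-1}>1$. We follow the closed orbits that make $N$ turns near it and one homoclinic excursion. Their periods deviate from an arithmetic progression by a term of order $|\mu|^N$. The inequality implies that, up to a small relative error, this term is collected during a bounded part of the orbit. Therefore its coefficient survives $C^r$-small perturbations.

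\subsection{Commensurable periods}

In this subsection $d$ is arbitrary, and $f$ and $\tau$ are smooth. The positivity of $\tau$ plays no role. For a linear map $L$ we write $\mathfrak m(L)=\min_{|v|=1}|Lv|$.

\begin{defi}
Let $0<\gamma,\kappa<1$. The set $K$ is \emph{$(\gamma,\kappa)$-pinched} if some iterate $F=f^k$, $k\ge1$, satisfies at every $x\in K$
\begin{align}
\|D_xF|_{E^s}\|\,\|D_xF\|^\gamma&<1,&
\|D_xF^{-1}|_{E^u}\|\,\|D_xF^{-1}\|^\gamma&<1,\label{pinch1}\\
\|D_xF\|^\kappa&<\mathfrak m(D_xF|_{E^u}),&
\|D_xF^{-1}\|^\kappa&<\mathfrak m(D_xF^{-1}|_{E^s}).\label{pinch2}
\end{align}
\end{defi}

Since $\kappa<1$, these inequalities imply $\|D_xF|_{E^s}\|<1<\mathfrak m(D_xF|_{E^u})$, and similarly for $F^{-1}$. For the next two lemmas we assume that $K$ is $(\gamma,\kappa)$-pinched.

\begin{lem}\label{holder}
The function $\omega$ is $\gamma$-H\"older continuous on $K$.
\end{lem}

This is a bunching estimate of a familiar type, cf.\ \cite{H}. As we need the precise exponent, a proof is included in the Appendix.

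Call a set \emph{$\delta$-connected} if any two of its points are joined by a finite chain within the set, with steps of length at most $\delta$. The maximal $\delta$-connected subsets of $K$ will be called \emph{$\delta$-clusters}. They form a finite partition of $K$ into compact sets at mutual distance larger than $\delta$.

\begin{lem}\label{clusters}
Every $\delta$-cluster has diameter at most $C\delta^\kappa$, where $C$ does not depend on $\delta$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ such that on $K$
\[
\|D_xF|_{E^s}\|+\varepsilon\le1,\qquad(\|D_xF\|+\varepsilon)^\kappa\le\mathfrak m(D_xF|_{E^u})-\varepsilon .
\]
For $x,x'\in K$ we decompose $v=x'-x$ as $v^s+v^u$ using the splitting at $x$, and $v_1=Fx'-Fx$ using the splitting at $Fx$. By the uniform continuity of $DF$ there is $\rho>0$ with the following two properties.
\begin{enumerate}
\item On the ball of radius $\rho$ around $x\in K$, the map $F$ has Lipschitz constant at most $\|D_xF\|+\varepsilon$.
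\item If $|v|<\rho$, then both components of $v_1-D_xFv$ have length at most $\varepsilon|v|/2$.
\end{enumerate}
If $|v|<\rho$ and $|v^s|\le|v^u|$, then $|v|\le2|v^u|$, and the second property gives
\begin{equation}\label{cone}
|v_1^u|\ge(\|D_xF\|+\varepsilon)^\kappa|v^u|,\qquad |v_1^s|\le|v^u|\le|v_1^u|.
\end{equation}
As $K$ is compact and totally disconnected, there is $\delta_0>0$ such that all $\delta_0$-clusters have diameter less than $\rho$. It suffices to consider $\delta<\delta_0$.

Let $x,x'$ belong to a $\delta$-cluster $Q$, and assume first that $|v^s|\le|v^u|$. Put
\[
U_j=\prod_{i=0}^{j-1}(\|D_{F^ix}F\|+\varepsilon),
\]
and let $n$ be the largest integer with $\delta U_n\le\delta_0$. Then $U_n\ge(C\delta)^{-1}$. By the first property and induction on $j\le n$, the set $F^jQ$ is $\delta U_j$-connected and hence has diameter less than $\rho$. We may therefore apply \eqref{cone} $n$ times, which yields $U_n^\kappa|v^u|\le C\rho$. Thus $|v|\le C\delta^\kappa$. If $|v^u|\le|v^s|$, the same argument applies to $F^{-1}$.
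\end{proof}

\begin{prop}\label{flatten}
Let $K$ be $(\gamma,\kappa)$-pinched and let $1\le r<\kappa(1+\gamma)$. There are smooth functions $h$, with arbitrarily small $C^r$ norm and with support arbitrarily close to $K$, such that
\begin{equation}\label{cohom}
\tau+h=g\circ f-g+\psi\quad\text{on }K.
\end{equation}
Here $g$ is continuous, and $\psi$ takes its values in $a\Z$ for some $a>0$ with $1/a\in\Z$.
\end{prop}

\begin{proof}
Let $L\ge1$ be a Lipschitz constant of $f|_K$. Take a small $\delta$ with $1/\delta\in\Z$, and put $a=\delta^2$. Select one point in each $L\delta$-cluster, and let $b(x)$ be the point selected in the cluster of $x$. Then
\[
g(x)=\omega(b(x))\,(x-b(x))
\]
is a continuous function on $K$.

Now let $Q$ be a $\delta$-cluster. Both $Q$ and $f(Q)$ are $L\delta$-connected, so $b(\cdot)$ takes a single value $b$ on $Q$ and a single value $b'$ on $f(Q)$. Pick $x_Q\in Q$, and let $B_Q$ be the ball of radius $\operatorname{diam}Q+\delta\le C\delta^\kappa$ around $x_Q$. On $B_Q$ consider the smooth function
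\[
R_Q(x)=\tau(x)-\omega(b')(f(x)-b')+\omega(b)(x-b).
\]
It agrees with $\tau-g\circ f+g$ on $Q$. Its second derivatives are bounded uniformly in $Q$ and $\delta$, and its first derivative is
\[
dR_Q(x)=d\tau(x)-\omega(b')D_xf+\omega(b).
\]
By Lemma~\ref{clusters} the distances $|x-x_Q|$, $|b-x_Q|$ and $|b'-f(x_Q)|$ are at most $C\delta^\kappa$. Comparing with \eqref{infinitesimal} at $x_Q$ and using Lemma~\ref{holder}, we get $\|dR_Q\|\le C\delta^{\kappa\gamma}$ on $B_Q$.

Let $\psi_Q$ be a point of $a\Z$ nearest to $R_Q(x_Q)$. Since $\kappa<1$ and $\kappa(1+\gamma)<2$, these estimates imply
\begin{equation}\label{threebounds}
\|D^j(R_Q-\psi_Q)\|\le C\delta^{\kappa(1+\gamma)-j}\quad\text{on }B_Q,\qquad j=0,1,2.
\end{equation}
Mollify the indicator function of the $\delta/6$-neighbourhood of $Q$ with a kernel of radius $\delta/6$. The resulting function $\chi_Q$ equals $1$ on $Q$, vanishes at distance more than $\delta/3$ from $Q$, and satisfies $\|D^j\chi_Q\|\le C\delta^{-j}$ for $j\le2$. The supports belonging to different clusters are disjoint. Define
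\[
h=\sum_Q\chi_Q\,(\psi_Q-R_Q).
\]
Then \eqref{cohom} holds with $\psi=\psi_Q$ on $Q$. By the Leibniz rule, $h$ satisfies the bounds \eqref{threebounds} on all of $\R^d$. Interpolation between $j=1$ and $j=2$ gives
\[
\|h\|_{C^r}\le C\delta^{\kappa(1+\gamma)-r},
\]
which tends to $0$ with $\delta$.
\end{proof}

Equation \eqref{cohom} is \eqref{eigen} for the roof function $\tau+h$, with $\theta=g \bmod a$. Hence $\Lambda$ is not topologically mixing for the time change \eqref{timechange}.

\begin{proof}[Proof of Theorem \ref{threshold}(a)]
Choose $0<\gamma<\beta(\Lambda)$ and $\kappa<1$ with $\kappa(1+\gamma)>r$. By Proposition~\ref{flatten} it is enough to show that $K$ is $(\gamma,\kappa)$-pinched.

The bundles $E^s$ and $E^u$ are one dimensional, so $\|D_xf^k\|\le C\,\mathfrak m(D_xf^k|_{E^u})$ for all $k\ge0$. As the right hand side tends to infinity uniformly, the first inequality of \eqref{pinch2} holds for all large $k$. Next consider the continuous function
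\[
\varphi(x)=\log\|D_xf|_{E^s}\|+\gamma\log\|D_xf|_{E^u}\|.
\]
Its sum along a periodic orbit of $f$ of period $n$ is
\[
-\chi^s+\gamma\chi^u\le-(\beta(\Lambda)-\gamma)\chi^u\le-c_0n,
\]
with $c_0>0$ independent of the orbit. Periodic measures are dense among the invariant probability measures on $K$ (\cite{S}), so $\varphi$ has integral at most $-c_0$ for all of these. Consequently its $k$-th Birkhoff sum is at most $-c_0k/2$ everywhere on $K$ once $k$ is large. This gives the first inequality of \eqref{pinch1} for all large $k$. The other two inequalities follow by reversing time.
\end{proof}

\subsection{Asymptotics of periods}

We turn to Theorem~\ref{threshold}(b). Let $r=1+\alpha$, where $\beta(\Lambda)<\alpha<1$. There is a periodic orbit with $\chi^s<\alpha\chi^u$ or $\chi^u<\alpha\chi^s$. The hypothesis of Theorem~\ref{good} is the same for $X$ and $-X$, so we may assume the former inequality.

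Let $p\in K$ lie on this orbit and have least period $k$ under the return map. In this subsection and the next we write $(f,\tau)$ in place of $(f^k,\tau_k)$. Thus $p$ is a fixed point, and its multipliers satisfy $|\mu||\lambda|^\alpha>1$. Let $v$ be a unit vector in $E^s_p$. Choose a point $y\in K\setminus\{p\}$ homoclinic to $p$, and put
\[
y_j=f^jy,\qquad u_j=y_j-p\in\R^2.
\]

We call a pair $(\tilde f,\tilde\tau)$ \emph{admissible} if it lies in a fixed small $C^1$-neighbourhood of $(f,\tau)$ and its $C^{1+\alpha}$ norm is below a fixed large bound. The objects above have continuations for admissible pairs, which we denote by the same letters. All constants below are uniform over admissible pairs. This includes the constants of hyperbolicity and of the shadowing lemma. Let $\vartheta<1$ be a common rate of contraction for $Df|_{E^s}$ and $Df^{-1}|_{E^u}$, and fix $q>1$ such that
\begin{equation}\label{q}
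q\vartheta<1,\qquad q\le|\mu||\lambda|^\alpha
\end{equation}
for all admissible pairs.

The invariant manifolds of $p$ are $C^{1+\alpha}$ curves. Hence $|u_{j+1}|=|\mu||u_j|(1+O(|u_j|^\alpha))$ for large $j$, and similarly in backward time. The errors are summable, so
\begin{equation}\label{tails}
|u_j|\asymp|\mu|^j,\qquad|u_{-j}|\asymp|\lambda|^{-j},\qquad j\ge0.
\end{equation}
For large $N$ define the $N$-periodic sequence $(z_j)_{j\in\Z}$ by
\[
z_j=p+u_j+u_{j-N},\qquad0\le j<N.
\]
It is a pseudo-orbit whose jumps and whose distance from $K$ tend to $0$ as $N\to\infty$, see \eqref{jumps} below. It is therefore shadowed by an $N$-periodic orbit $(x_j)$ in $K$. We set
\[
\ell_N=\sum_{j=0}^{N-1}\tau(x_j),\qquad
\ell_*=\sum_{j\in\Z}(\tau(y_j)-\tau(p)),\qquad
E_N=\ell_N-N\tau(p)-\ell_*.
\]

\begin{prop}\label{asymptotics}
For the unperturbed map $f$ there is a unique sequence of vectors $(w_j)_{j\in\Z}$ such that
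\begin{equation}\label{w}
w_{j+1}=D_{y_j}f\,w_j,\qquad\sup_{j\ge0}|w_j|<\infty,\qquad\sup_{j<0}|w_j-\mu^jv|<\infty.
\end{equation}
The series
\begin{equation}\label{c}
c=\sum_{j\in\Z}\bigl(d\tau(y_j)w_j-\mu^j\,d\tau(p)v\bigr)
\end{equation}
converges absolutely. Moreover, $|E_N|/|u_N|\to|c|$ along every sequence in which $N\to\infty$ and, simultaneously, the admissible pair tends to $(f,\tau)$ in $C^1$.
\end{prop}

We postpone the proof to subsection~\ref{s:technical} and first draw the conclusion.

\begin{proof}[Proof of Theorem \ref{threshold}(b)]
By \eqref{w} we have $|w_j|\to\infty$ as $j\to-\infty$, so $w_0\ne0$. The point $y$ is isolated in the closure of its orbit under the original return map. Choose a smooth function $h$ with $dh(y)w_0\ne0$ whose support meets this closure only at $y$. Adding $\varepsilon h$ to the original return time does not affect the vectors $w_j$, and it changes $c$ by $\varepsilon\,dh(y)w_0$. Hence, after a time change that is arbitrarily small in $C^\infty$, we may assume that $c\ne0$.

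There are then a $C^r$-neighbourhood of the vector field and a number $N_0$ such that
\[
\tfrac12|c|\le|E_N|/|u_N|\le2|c|
\]
for every $Y$ in this neighbourhood and every $N\ge N_0$. Otherwise we would find a sequence that contradicts Proposition~\ref{asymptotics}. By \eqref{tails} we obtain $|E_N|\asymp|\mu|^N$, where $\mu$ is the stable multiplier for $Y$. Theorem~\ref{good} now shows that $\Lambda_Y$ is rapid mixing.
\end{proof}

Topological mixing can be seen without Theorem~\ref{good}. If all periods were in $a\Z$, then the numbers $E_{N+1}-E_N\in a\Z$ would vanish for large $N$. This is impossible for a sequence of nonzero numbers tending to $0$.

\subsection{Proof of Proposition \ref{asymptotics}}\label{s:technical}

Write $|j|_N$ for the distance of $j$ from $N\Z$. Let $G$ stand for either $f$ or $\tau$, let $0\le j<N$, and put $u=u_j$, $u'=u_{j-N}$. For large $N$ the shorter of these two vectors is uniformly small. Integrating $DG$ along it, once from $p$ and once from the endpoint of the longer vector, we get
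\begin{equation}\label{mixed}
\begin{split}
|G(p+u+u')&-G(p+u)-G(p+u')+G(p)|\\
&\le C\min\{|u|,|u'|\}\max\{|u|,|u'|\}^\alpha\le C|u||u'|^\alpha\\
&\le C|\mu|^N(|\mu||\lambda|^\alpha)^{-(N-j)}\le C|\mu|^Nq^{-|j|_N}.
\end{split}
\end{equation}
For $G=f$ and $j<N-1$ the left hand side is $|f(z_j)-z_{j+1}|$. For $j=N-1$ the jump contains the additional term $u_N-u_{-N}$, which is $O(|\mu|^N)$ because $|\mu||\lambda|>1$. Therefore
\begin{equation}\label{jumps}
|f(z_j)-z_{j+1}|\le C|\mu|^Nq^{-|j|_N},\qquad j\in\Z.
\end{equation}

Next we show that the shadowing error $e_j=z_j-x_j$ obeys the same bound. By the shadowing lemma $\max_j|e_j|\to0$ uniformly as $N\to\infty$. We have
\[
e_{j+1}=D_{x_j}f\,e_j+\zeta_j,\qquad|\zeta_j|\le|f(z_j)-z_{j+1}|+C|e_j|^{1+\alpha}.
\]
The sequence $(e_j)$ is bounded. Solving for its stable component from the past and for its unstable component from the future gives
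\[
|e_j|\le C\sum_{i\in\Z}\vartheta^{|i-j|}|\zeta_i|.
\]
Put $\|e\|=\max_jq^{|j|_N}|e_j|$. Since $|j|_N\le|i|_N+|i-j|$ and $q\vartheta<1$, it follows that
\[
\|e\|\le C|\mu|^N+C\|e\|\max_j|e_j|^\alpha.
\]
For large $N$ the last term can be absorbed, and so
\begin{equation}\label{error}
|e_j|\le C|\mu|^Nq^{-|j|_N}.
\end{equation}

Now define $T_j=\tau(x_j)-\tau(y_j)-\tau(y_{j-N})+\tau(p)$ for $0\le j<N$. Rearranging the definition of $E_N$ we find
\begin{equation}\label{decomposition}
E_N=\sum_{j=0}^{N-1}T_j-\sum_{j\ge N}(\tau(y_j)-\tau(p))-\sum_{j<-N}(\tau(y_j)-\tau(p)).
\end{equation}
By \eqref{mixed} with $G=\tau$ and by \eqref{error},
\begin{equation}\label{domination}
|T_j|\le C|\mu|^Nq^{-|j|_N}.
\end{equation}

Take a sequence as in the Proposition. It suffices to show that each of its subsequences has a further subsequence with the stated limit. By \eqref{tails} we may assume that $u_{N+j}/|u_N|$ converges for each fixed $j\in\Z$. The limits form an orbit of $D_pf$ that is bounded in forward time, so the limit for $j=0$ is $\pm v$. Choosing the sign in $s=\pm|u_N|$ accordingly, we have
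\begin{equation}\label{limits}
|s|\asymp|\mu|^N,\qquad u_{N+j}/s\to\mu^jv,\qquad u_{j-N}/s\to0.
\end{equation}
The last limit holds because $(|\mu||\lambda|)^{-N}\le q^{-N}$.

For fixed $j$ and large $N$ the definition of $z_j$ gives
\[
x_j-y_j=
\begin{cases}
u_{j-N}-e_j,&j\ge0,\\
u_{N+j}-e_j,&j<0.
\end{cases}
\]
By \eqref{error} and \eqref{limits} we may pass to a subsequence along which $(x_j-y_j)/s$ converges for every $j$, to a vector $w_j$. These vectors satisfy the two bounds in \eqref{w}. They also satisfy the recursion, because $(x_j)$ and $(y_j)$ are orbits and the maps converge in $C^1$. This proves existence. The difference of two solutions of \eqref{w} is a tangent orbit over $K$ that is bounded in both time directions. It vanishes by hyperbolicity, which proves uniqueness.

Finally, divide \eqref{decomposition} by $s$. For fixed $j$ we have
\begin{align*}
T_j/s&\to d\tau(y_j)w_j&&(j\ge0),\\
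T_{N+j}/s&\to d\tau(y_j)w_j-\mu^j\,d\tau(p)v&&(j<0),\\
(\tau(y_{N+j})-\tau(p))/s&\to\mu^j\,d\tau(p)v&&(j\ge0).
\end{align*}
We split the first sum in \eqref{decomposition} at $N/2$. By \eqref{domination} and \eqref{tails}, the terms in all three lines are dominated by convergent geometric series. The last sum in \eqref{decomposition} is $O(|\lambda|^{-N})=o(|s|)$. By dominated convergence the series \eqref{c} converges absolutely and $E_N/s\to c$. \qed

\section{Extension of results}\label{s:extension}

Proposition~\ref{flatten} holds in every dimension. To apply it on a given manifold we recall the standard way of prescribing a return map. Start from a gradient Morse--Smale vector field on $M$, and let one of its sinks undergo a Hopf bifurcation. This creates an attracting periodic orbit. Let $D$ be a small transversal $d$-ball that is mapped into its interior by the return map $H_0$.

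Suppose that $H$ is any smooth orientation preserving embedding of $D$ into its interior. By the disc theorem $H=\Psi\circ H_0$, where $\Psi$ is isotopic to the identity with compact support in the interior of $D$. Inserting this isotopy into a flow box, we obtain a smooth vector field whose return map on $D$ is $H$. The forward orbit of $D$ is a trapping region, and outside it the chain recurrent set consists of finitely many hyperbolic equilibria.

\begin{proof}[Proof of Theorem \ref{axiomA}]
Take Smale's horseshoe map of the two dimensional disc into itself, with derivative $\pm\operatorname{diag}(1/5,5)$ near its invariant Cantor set. The rest of its chain recurrent set is a hyperbolic sink. Let $H$ be the product of this map with the contraction by $1/5$ of a $(d-2)$-ball, with the corners of the domain rounded. The resulting flow on $M$ satisfies Axiom A and has no cycles. This property is $C^1$-open (\cite{PS}).

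Choose $\gamma,\kappa<1$ with $\kappa(1+\gamma)>r$. On the Cantor set, $Df$ multiplies lengths by $5$ in $E^u$ and by $1/5$ in $E^s$, and $\|Df\|=\|Df^{-1}\|=5$. So \eqref{pinch1} and \eqref{pinch2} hold with $k=1$. These strict inequalities persist on a $C^1$-neighbourhood $\mathcal U$, because the hyperbolic set and its splitting vary continuously. For smooth $X\in\mathcal U$ the claim now follows from Proposition~\ref{flatten}. The last statement holds because smooth vector fields are $C^1$-dense.
\end{proof}

The pinching assumption cannot simply be dropped. To see this, and to prove Theorem~\ref{dimension}, let $d\ge3$ and use coordinates $(x,y,z)\in\R^{d-2}\times\R\times\R$. For $i=\pm1$ consider the box
\[
B_i=\{|x|_\infty\le1,\ |y|\le3,\ |z-i/2|\le1/16\}
\]
and on it the affine map
\begin{equation}\label{blender}
f(x,y,z)=\Bigl(\frac{x}{32}+\frac i2\,\mathbf e_1,\ \frac{3y-i}{2},\ 32\Bigl(z-\frac i2\Bigr)\Bigr),
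\end{equation}
where $\mathbf e_1$ is the first basis vector of $\R^{d-2}$. This is an affine model of a blender (\cite{BD}). The boxes are disjoint, their images are disjoint, and both branches preserve orientation. Hence $f$ extends to an embedding of a large ball into its interior, and it can be realized as a return map on $M$.

The maximal invariant set $K$ of $B_{1}\cup B_{-1}$ lies in the interior of the boxes and is coded by all itineraries $(\sigma_j)\in\{\pm1\}^{\Z}$. Its suspension is a horseshoe. On $K$ we have
\begin{equation}\label{coding}
x_1=\frac12\sum_{j\ge1}32^{1-j}\sigma_{-j},\qquad y=\frac13\sum_{j\ge0}\Bigl(\frac23\Bigr)^j\sigma_j.
\end{equation}
The coordinate $y$ takes every value in $[-1,1]$, since this interval is covered by its images under the two maps $y\mapsto(2y\pm1)/3$. By \eqref{timechange} we can arrange that near $K$
\[
\tau=T+x_1y,
\]
where $T$ is a large constant.

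From now on $(f,\tau)$ may be any pair in a small $C^1$-neighbourhood of this model, and all constants are uniform in the neighbourhood. The coding persists, and the point with a given itinerary is uniformly close to its position in the model. By the usual cone estimates, for $P,P'\in K$ and $j\ge0$,
\begin{equation}\label{rates}
\begin{aligned}
|f^jP-f^jP'|&\le C\,16^{-j}|P-P'|&&\text{if their symbols agree at all times}\ge0,\\
|f^{-j}P-f^{-j}P'|&\le C(3/4)^j|P-P'|&&\text{if their symbols agree at all times}<0.
\end{aligned}
\end{equation}

For a future $\sigma=(\sigma_j)_{j\ge0}$, let $P_\pm(\sigma)\in K$ be the point with this future and with constant past $\pm1$. The temporal distance of two futures is
\[
\begin{split}
\Delta(\sigma,\sigma')=\sum_{j\in\Z}\bigl[&\tau(f^jP_+(\sigma))-\tau(f^jP_-(\sigma))\\
&-\tau(f^jP_+(\sigma'))+\tau(f^jP_-(\sigma'))\bigr].
\end{split}
\]
By \eqref{rates} the series converges uniformly, so it depends continuously on $(f,\tau)$. Clearly
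\begin{equation}\label{additive}
\Delta(\sigma,\sigma'')=\Delta(\sigma,\sigma')+\Delta(\sigma',\sigma'').
\end{equation}
If $\sigma$ and $\sigma'$ share their first $m$ symbols, then
\begin{equation}\label{middle}
|\Delta(\sigma,\sigma')|\le C\bigl(16^{-m}+|f^mP_+(\sigma)-f^mP_+(\sigma')|\bigr).
\end{equation}
Indeed, by \eqref{rates} the right hand side bounds the diameter of the four points at time $m$. For $j\ge m$ we pair the points with the same future, and for $j<m$ those with the same past. By \eqref{rates} both parts of the series decay geometrically away from $j=m$.

\begin{lem}\label{links}
For every $n\ge0$ and every word of length $n$ there are futures $\sigma,\sigma'$ that begin with this word and satisfy $\sigma_n=1$, $\sigma'_n=-1$ and $|\Delta(\sigma,\sigma')|\le C4^{-n}$.
\end{lem}

\begin{proof}
By a \emph{vertical curve} we mean the graph of a function $z\mapsto(x(z),y(z))$ on $[-1,1]$, with $|x|_\infty\le1$ and with Lipschitz constant at most $1/100$. If $|y|\le2$ on a vertical curve $\Gamma$, then
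\[
\Gamma^i=f(\Gamma\cap B_i)\cap\{|z|\le1\}
\]
is again a vertical curve, and $f^{-1}$ contracts differences of $z$-coordinates on $\Gamma^i$ by a factor of at least $16$. This is immediate from \eqref{blender}, with enough room for a small $C^1$ perturbation.

Suppose that $|y|\le0.7$ on $\Gamma$, and choose $i$ with $i\,y(0)\ge0$. Then $iy\in[-0.01,0.7]$ on $\Gamma$, so in the model $|y|\le0.55$ on $\Gamma^i$. For the perturbed map we still have $|y|\le0.7$ on $\Gamma^i$. This step can be repeated indefinitely. By compactness, every vertical curve with $|y|\le0.7$ contains a point whose forward orbit stays in $B_1\cup B_{-1}$.

Fix a future for which $y=0$ in \eqref{coding}, and append it to the given word. Let $P\in K$ be the point with the resulting future and with constant past $+1$. Then $|y|\le0.01$ at $f^nP$.

The point $P$ lies on the unstable manifold of the fixed point in $B_1$. More precisely, it lies on the piece of this manifold that is a graph over $\{|y|\le2,\ |z|\le1\}$, $C^1$-close to a constant one, and whose points have their backward orbits in $B_1$. Keeping $y$ constant, we obtain a vertical curve $\Gamma_0$ through $P$ in this piece. Define $\Gamma_1,\dots,\Gamma_n$ by applying $\Gamma\mapsto\Gamma^i$ according to the given word. This is legitimate, since $\Gamma_j$ contains $f^jP\in K$ and so $|y|\le2$ on it. On $\Gamma_n$ we have $|y|\le0.03$. Therefore $|y|\le0.7$ on \emph{both} curves $\Gamma_n^{1}$ and $\Gamma_n^{-1}$.

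It follows that $\Gamma_0$ contains points $P_+(\sigma)$ and $P_+(\sigma')$ of $K$, where $\sigma$ and $\sigma'$ begin with the given word, $\sigma_n=1$ and $\sigma'_n=-1$. For $m\le n$ their $m$-th images lie on $\Gamma_m$, at distance at most $C16^{m-n}$. Now apply \eqref{middle} with $m=\lfloor n/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $\dim M=3$. A $C^1$ vector field with a horseshoe can be approximated by smooth ones. Since $\beta>0$, Theorem~\ref{threshold}(a) applies to these with $r=1$. Hence the horseshoe is not $C^1$-stably mixing.

Let $\dim M\ge4$, and consider the neighbourhood of the model constructed above. Denote by $O_n$ the supremum of $|\Delta(\sigma,\sigma')|$ over all pairs of futures that share their first $n$ symbols. By \eqref{additive} and Lemma~\ref{links},
\begin{equation}\label{recursion}
O_n\le2O_{n+1}+C4^{-n}.
\end{equation}
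Moreover, \eqref{middle} and \eqref{rates} show that $O_n\to0$.

Suppose that the horseshoe is not mixing. Substituting \eqref{eigen} into the definition of $\Delta$ gives a telescoping series, whose boundary terms tend to $0$ by the continuity of $\theta$. So $\Delta$ takes its values in $a\Z$, and hence $O_N=0$ for all large $N$. Iterating \eqref{recursion} we obtain
\begin{equation}\label{upper}
O_n\le C\sum_{j\ge n}2^{j-n}4^{-j}\le C_14^{-n}\quad\text{for all }n,
\end{equation}
where $C_1$ depends neither on $a$ nor on the perturbation.

On the other hand, let $\sigma$ consist of ones, and let $\sigma'$ differ from it only at the position $n$. For the model, \eqref{coding} shows that the $j$-th term of $\Delta(\sigma,\sigma')$ vanishes for $j>n$ and equals
\[
\tfrac{32}{31}\,32^{-\max\{j,0\}}\,(2/3)^{n-j+1}
\]
for $j\le n$. Thus $\Delta(\sigma,\sigma')>(2/3)^{n+1}$. Fix $n$ with $(2/3)^{n+1}>C_14^{-n}$. By continuity, $\Delta(\sigma,\sigma')>C_14^{-n}$ on a smaller $C^1$-neighbourhood of the model. There \eqref{upper} fails, so the horseshoe is mixing for every flow in that neighbourhood.
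\end{proof}

We close with two consequences of subsection 3.2. The first one says that below the critical smoothness a typical time change has no prescribed rate of mixing. Let $\mathcal T^r$ be the set of positive functions in the $C^r$-closure of $C^\infty(M)$. If $X$ preserves a probability measure $\nu$, then $X/\Theta$ preserves the normalization $\nu_\Theta$ of $\Theta\nu$. We denote the correlation function of this system by $\mathrm{Cor}^\Theta_{v,w}(t)$.

\begin{cor}
In the setting of Theorem~\ref{threshold}(a), let $\nu$ be an invariant probability measure with support $\Lambda$, and let $b(t)$ be a positive function tending to $0$. For a residual set of $\Theta\in\mathcal T^r$ there is no integer $m$ such that
\[
|\mathrm{Cor}^\Theta_{v,w}(t)|\le m\,\|v\|_{C^m}\|w\|_{C^m}\,b(t)\quad\text{for all }t\ge1\text{ and }v,w\in C^\infty(M).
\]
\end{cor}

\begin{proof}
For fixed $v,w,t$ the correlation is continuous in $\Theta$. Hence for each $m$ the displayed condition defines a closed set. For $\Theta$ in this set $\nu_\Theta$ is mixing, so $\Lambda$ is topologically mixing. Applying Theorem~\ref{threshold}(a) to the smooth time changes of $X$, we see that the set has empty interior.
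\end{proof}

The second consequence shows that the class $C^1$ had to be excluded in \cite{FMT1}.

\begin{cor}
Let $K$ be an infinite, totally disconnected, transitive, locally maximal hyperbolic set of a smooth surface diffeomorphism $f$. Every $C^1$ function $\varphi$ with values in $\R/\Z$ is a $C^1$-limit of smooth functions $\varphi'$ for which the map $(x,t)\mapsto(fx,t+\varphi'(x))$ is not transitive on $K\times\R/\Z$.
\end{cor}

\begin{proof}
We may assume that $\varphi$ is smooth. The set $K$ is covered by finitely many small disjoint open sets. Their union embeds in $\R^2$, and on it $\varphi$ lifts to a real function $\tau$. As in the proof of Theorem~\ref{threshold}(a), Proposition~\ref{flatten} applies with $r=1$. For $\varphi'=\varphi+h$, the function $\exp(2\pi i(t-g(x))/a)$ is well defined, continuous and nonconstant, and it is invariant by \eqref{cohom}.
\end{proof}

\section*{Appendix}

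\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{holder}]
Let $F=f^k$ be the iterate in the definition of pinching. Consider the linear maps
\[
A(x)(v,t)=(D_xF\,v,\ t+d\tau_k(x)v)
\]
of $\R^d\times\R$, and put $A^j(x)=A(F^{j-1}x)\cdots A(x)$. Both $A(x)$ and its inverse are Lipschitz functions of $x\in K$. Let $\hat E^s_x$ and $\hat E^u_x$ be the graphs of $\omega(x)$ over $E^s_x$ and $E^u_x$. By \eqref{infinitesimal} these bundles are invariant under $A$, and the vector $(0,1)$ is fixed. Let $\Pi(x)$ be the projection onto $\hat E^u_x\oplus\R(0,1)$ along $\hat E^s_x$. These projections are uniformly bounded, commute with the cocycle, and satisfy
\begin{equation}\label{backward}
\|A^j(x)^{-1}\Pi(F^jx)\|\le C,\qquad j\ge0.
\end{equation}

Fix $x,x'\in K$, and write $x_j=F^jx$ and $x'_j=F^jx'$. Put
\[
S_j=\prod_{i<j}\|D_{x_i}F|_{E^s}\|,\qquad U_j=\prod_{i<j}(\|D_{x_i}F\|+\varepsilon),
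\]
where the products start at $i=0$. By \eqref{pinch1} we can choose $\varepsilon>0$ so that $S_jU_j^\gamma$ decays exponentially, uniformly in $x$. Choose $\rho>0$ such that, for every $y\in K$, the map $F$ has Lipschitz constant at most $\|D_yF\|+\varepsilon$ on the ball of radius $\rho$ around $y$. Since $U_j$ is increasing, induction gives
\[
\min\{\rho,|x_j-x'_j|\}\le U_j|x-x'|.
\]
As $A$ is bounded and Lipschitz, it follows that
\begin{equation}\label{Adifference}
\|A(x_j)-A(x'_j)\|\le C\,U_j^\gamma|x-x'|^\gamma.
\end{equation}

Let $v\in E^s_x$ be a unit vector, and put $\hat v=(v,\omega(x)v)$ and $\hat v_j=A^j(x)\hat v$. Then $|\hat v_j|\le CS_j$. The vectors
\[
\xi_j=A^j(x')^{-1}\Pi(x'_j)\hat v_j
\]
tend to $0$ by \eqref{backward}, and
\[
\xi_{j+1}-\xi_j=A^{j+1}(x')^{-1}\Pi(x'_{j+1})\bigl(A(x_j)-A(x'_j)\bigr)\hat v_j.
\]
Summing over $j$ and using \eqref{backward} and \eqref{Adifference}, we get
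\[
|\Pi(x')\hat v|=|\xi_0|\le C|x-x'|^\gamma\sum_{j\ge0}S_jU_j^\gamma\le C|x-x'|^\gamma.
\]
The functional $(w,t)\mapsto t-\omega(x')w$ is uniformly bounded and vanishes on $\hat E^s_{x'}$. It therefore takes the same value on $\hat v$ and on $\Pi(x')\hat v$, which shows that
\[
|\omega(x)v-\omega(x')v|\le C|x-x'|^\gamma.
\]
The same argument for the inverse cocycle, based on the second inequality of \eqref{pinch1}, gives this bound for unit vectors $v\in E^u_x$. The two bundles are uniformly transversal, so $\|\omega(x)-\omega(x')\|\le C|x-x'|^\gamma$.
\end{proof}

\end{document}
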